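\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[mathscr]{eucal}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\D}{\mathrm{d}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\br}{\boldsymbol{\rho}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

\title[Lane--Emden systems for stable operators]{\textbf{Failure of the Lane--Emden Liouville theorem for symmetric stable operators}}
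\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Lane--Emden system $Hu=v^p$, $Hv=u^q$ in $\Rd$, where $-H$ generates a symmetric $\alpha$-stable process. For the Laplacian and the fractional Laplacian it is now known that no positive solution exists below the critical hyperbola. We show that this fails for general stable operators. For every $\alpha\in(0,2)$ and all large $d$ we construct an operator with a smooth, positive, even and homogeneous jump kernel, for which the system has bounded positive solutions at subcritical exponents. The solutions are periodic chains of bubbles of two alternating sizes. The main step is probabilistic: by means of entropy and hypercontractivity we determine the empirical law of the coordinates under a Hardy--Littlewood--Sobolev extremal in high dimension.
\end{abstract}

\maketitle

\section{\textbf{Introduction}}

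Liouville-type theorems are a basic ingredient of the theory of semi-linear elliptic problems. Through blow-up arguments they lead to a priori bounds, existence results and estimates near singularities, and much work has gone into finding the exact range of exponents in which they hold. The recent sharp results for non-local Lane--Emden systems concern isotropic operators. In this paper we show that they do not extend to anisotropic ones.

Gidas and Spruck \cite{GS} proved that $-\Delta u=u^p$ has no positive solution in $\Rd$ for $1<p<\frac{d+2}{d-2}$. The corresponding statement for the system
\begin{equation}\label{LE}
Hu=v^p,\qquad Hv=u^q\qquad\text{in }\Rd,
\end{equation}
with $H=-\Delta$, became known as the Lane--Emden conjecture. It asserts that there is no positive solution when $(p,q)$ lies below the critical hyperbola, that is, when
\begin{equation}\label{sub}
\frac1{p+1}+\frac1{q+1}>\frac{d-\alpha}{d},
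\end{equation}
where $\alpha=2$ is the order of the operator. The radial case is due to Mitidieri \cite{M93}, and dimensions three and four were settled in \cite{SZ,PQS,S09}. A proof in all dimensions was given recently in \cite{OAI}; see also \cite{M26}.

For $H=(-\Delta)^{\alpha/2}$ a part of the region \eqref{sub} was covered in \cite{QX}. Biswas and L\H{o}rinczi \cite{BL} introduced a probabilistic method which excludes positive super-solutions for a large class of Bernstein functions of the Laplacian. For the fractional Laplacian their condition reads $\alpha(pq+p\vee q)>d(pq-1)$, and so it stops short of the hyperbola. Mei and Wei \cite{MW} have now proved non-existence in the whole region \eqref{sub} for the fractional Laplacian, and Su, Wei and Xu \cite{SWX} have done so for $-\Delta+(-\Delta)^{\alpha/2}$.

The natural class of operators for this problem is that of the symmetric $\alpha$-stable operators, such as
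\begin{equation}\label{op}
H\varphi(x)=\frac12\int_{\Rd}\bigl(2\varphi(x)-\varphi(x+z)-\varphi(x-z)\bigr)N(z)\,\D z,\qquad N(z)=\frac{k(z/|z|)}{|z|^{d+\alpha}},
\end{equation}
with $k$ even and positive. They are self-adjoint, commute with translations, satisfy the maximum principle, and scale like the fractional Laplacian. Their Green functions are positive and homogeneous, the system \eqref{LE} is variational, and Pohozaev identities are available \cite{RSV}. Thus the hyperbola is the same for all of them. It is observed in \cite{MW} that the mechanism of the proof there rests on the positivity and homogeneity of the kernel rather than on locality, and one may ask whether these structural properties are enough. The Liouville theorems for anisotropic stable operators that we know of \cite{BDG,DY} concern the scalar equation.

We answer this question in the negative. For every $\alpha\in(0,2)$ and all large $d$ we find a smooth, even, strictly positive $k$, and exponents satisfying \eqref{sub}, such that \eqref{LE} has a bounded, smooth, positive solution. We are not aware of an earlier counterexample to the Lane--Emden conjecture for an operator with all the properties listed above. In our example $p$ and $1/q$ are of order $1/d$, and we do not settle the scalar case $p=q$.

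The solution is a periodic chain of distant bubbles, each close to an extremal of the Hardy--Littlewood--Sobolev inequality associated with $H$. Usually the interaction of two bubbles grows with their size, and then no subcritical equilibrium is possible. We produce an interaction with a local maximum at a finite size. Long jumps of the process add noise to the field of a bubble, and we are free to prescribe this noise. We let a bubble of size $1$ emit noise shaped like a bubble of size $2$, and conversely. The two fields then have the same shape where they meet. Since $p$ is small, the interaction essentially measures the overlap of the two fields. In high dimension this overlap is destroyed by any change of the sizes, because the law of a typical coordinate of a bubble is not stable, so that both sizes can be read off from a convolution.

Several of our tools are adapted from elsewhere. Reduction to an interaction energy of bubbles goes back to \cite{BC,Rey}, see \cite{LWX} for infinite lattices, and the use of an obstacle in Section~5 is a form of the penalization method of \cite{dPF}. The link between hypercontractivity and maximal correlation is from \cite{AG}. Tensorization of entropy is a standard method for Brascamp--Lieb type inequalities \cite{CC,LCCV}.

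The paper is organized as follows. Section~2 contains compactness and decay properties of extremals. In Section~3 we study an entropy problem on the line and show that the sizes of two of its maximizers can be recovered from their convolution (Proposition~\ref{P3.1}). In Section~4 we prove that this problem describes the extremals in high dimension (Proposition~\ref{P4.1}). In Section~5 we obtain the local maximum of the interaction (Proposition~\ref{P5.1}), and then the main result, Theorem~\ref{main}.

\section{\textbf{Stable operators and their extremals}}

Fix $\alpha\in(0,2)$ and let $d\ge100$. We consider all operators $H$ such that $-H$ generates a non-degenerate symmetric $\alpha$-stable process in $\Rd$, with the topology of uniform convergence of the symbols on the unit sphere. We call $H$ \emph{regular} if it has the form \eqref{op} with $k$ smooth, even and strictly positive. Regular operators are dense.

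We write $P_t$ both for the semigroup $e^{-tH}$ and for its kernel, which is continuous, strictly positive and bounded by $Ct^{-d/\alpha}$. Put
$$
G=\int_0^\infty P_t\,\D t,\qquad U=\int_1^\infty P_t\,\D t .
$$
The kernel $P_1$ depends continuously on $H$ in $L^1\cap L^\infty$. By scaling, $G$ depends continuously on $H$ in weak $L^{d/(d-\alpha)}$. Hence the operator $G:L^s\to L^{sd/(d-\alpha s)}$, $1<s<d/\alpha$, is bounded and norm continuous in $H$.

We use the notation $\langle x\rangle=1+|x|$, and $s'$ is the H\"older conjugate of $s$. For a function on $\RR^n$ we put $f^{[\lambda]}=\lambda^{-n}f(\cdot/\lambda)$. Our exponents are
\begin{equation}\label{exp}
c=10,\qquad b=c-\alpha,\qquad r=\frac d{d-c},\qquad a=\frac d{d-b},\qquad p=r-1,\qquad q_*=\frac1{a-1}.
\end{equation}
Then $r'=d/c$, $a'=d/b$ and $\frac1a-\frac1r=\frac\alpha d$. In particular, $(p,q_*)$ lies on the critical hyperbola. Let $\theta_n=q_*\bigl(p-\frac\alpha{n-\alpha}\bigr)$. A computation gives $(d-\alpha)\theta_d=d+\alpha r$ and $(d-1-\alpha)\theta_{d-1}=d-1+\alpha r(1-1/b)$, so that
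\begin{equation}\label{theta}
\theta_d>\theta_{d-1}>\frac{d-1}{d-1-\alpha}>\frac d{d-\alpha},\qquad a\theta_d>r .
\end{equation}

Two simple estimates will be used repeatedly. If $v\ge0$ satisfies $P_tv\le v\wedge Ct^{-\gamma}$ with $\gamma p>1$, then, since $p<1$,
\begin{equation}\label{exc}
G(v^p)\le\int_0^\infty(P_tv)^p\,\D t\le C'v^{p-1/\gamma}.
\end{equation}
If $g\ge0$, then H\"older's inequality in $t$ and \eqref{theta} give, for a small $\delta>0$,
\begin{equation}\label{hold}
(Gg)^{\theta_d}\le C\int_0^\infty\langle t\rangle^{-1-\delta}P_tg\,\D t,\qquad\text{whence}\qquad G\bigl((Gg)^{\theta_d}\bigr)\le C\,Gg,
\end{equation}
where $C$ depends on $g$ only through $\norm g_1+\norm g_\infty$.

Let $S(H)$ be the supremum of $\norm{G\rho}_r$ over the even functions $\rho\ge0$ with $\norm\rho_a=1$, and let $\cE(H)$ be the set of functions at which it is attained. We call them \emph{extremals}. They satisfy
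\begin{equation}\label{EL}
G\bigl((G\rho)^p\bigr)=S(H)^r\rho^{a-1}.
\end{equation}
The \emph{size} of a function is $\sigma(\rho)=(\norm\rho_1/\norm\rho_a)^{1/b}$. If $\rho$ is an extremal of size $1$, then $\lambda^b\rho^{[\lambda]}$ is an extremal of size $\lambda$.

Our reference operator depends on a parameter $\beta\in(\alpha,2)$. Let $Z$ be a real random variable with $\ex e^{i\xi Z}=e^{-|\xi|^\beta}$, and let $\mathbf Z$ be a vector of independent copies of $Z$. In any dimension, $Q_\tau$ denotes the density of $\tau\mathbf Z$ and also convolution with it. Let $H_0$ be the multiple of $\bigl(\sum_i(-\partial_i^2)^{\beta/2}\bigr)^{\alpha/\beta}$ with Green operator
$$
G_0=\int_0^\infty\tau^{\alpha-1}Q_\tau\,\D\tau .
$$
By subordination, $H_0$ is a symmetric $\alpha$-stable operator.

\begin{lemma}\label{L2.1}
We have $S(H_0)=\norm{G_0}_{L^a\to L^r}$, and the extremals of $H_0$ are even in each coordinate. Moreover, $H_0$ has an open neighbourhood $\sU_0$ such that the following hold for $H\in\sU_0$.
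\begin{itemize}
\item[(i)] An extremizing sequence for $S(H)$ with a non-zero weak limit is precompact in $L^a$. The set $\cE(H)$ is non-empty and contained in $L^1\cap L^\infty$.
\item[(ii)] If $H_k\to H$, $\rho_k\in\cE(H_k)$ and $\log\sigma(\rho_k)$ is bounded, then $\rho_k\le CU_k^{\theta_d}$ with $C$ independent of $k$, and a subsequence converges in $L^1\cap L^a$ to an element of $\cE(H)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\rho_k$ be extremizing with a non-zero weak limit. The functions $w_k=S(H)^{-r}G((G\rho_k)^p)$ satisfy $\norm{w_k}_{a'}\le1$ and $\int w_k\rho_k\to1$. By uniform convexity, $\rho_k-w_k^{q_*}\to0$ in $L^a$. Since $G$ is compact into $L^1_{\rm loc}$, both $\rho_k$ and $G\rho_k$ converge almost everywhere along a subsequence. The Brezis--Lieb lemma and $r>a$ give strong convergence \cite[Lem.~2.7]{L83}. The same argument applies without the restriction to even functions.

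Splitting the time integral as in \cite{Hed}, and using Stein's maximal theorem for symmetric Markov semigroups \cite{St}, we get
$$
\norm{G\rho}_r\le C\norm\rho_a^{a/r}\Bigl(\sup_{t>0}t^{d/(\alpha a)}\norm{P_t\rho}_\infty\Bigr)^{1-a/r}.
$$
Thus a maximizing sequence for the norm of $G_0$ has a non-zero weak limit, and so a strong one, after translations and dilations. The kernel $G_0$ is strictly symmetric decreasing in each coordinate. By the strict rearrangement inequality on lines \cite[Th.~3.9]{LL}, a non-negative maximizer is even in each coordinate after a translation. This proves the first assertion. It follows also that for $H$ near $H_0$, every even near-extremal of $H$ lies, after a dilation, within distance $\frac12$ of a fixed compact subset of the unit sphere of $L^a$. Hence extremals exist, and the sequence in (ii) is precompact in $L^a$ after dilations.

It remains to obtain uniform bounds for such a precompact sequence. We drop the index and write $v=G\rho$. By \eqref{exc} and \eqref{EL}, a bound for $\norm v_s$ with $\frac d{d-\alpha}<s\le r$ implies
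\begin{equation}\label{boot}
\rho\le Cv^{q_*(p-\alpha s/d)}.
\end{equation}
For $s=r$ this gives $\rho=Wv$ with $W^{d/\alpha}\le Cv^r$. For large $R$ the part $W_1$ of $W$ outside the set $\{|x|\le R,\ v\le R\}$ is uniformly small in $L^{d/\alpha}$. Inverting $I-GW_1$ by a Neumann series, we see that $v$ is bounded in $L^s$ for every $\frac d{d-\alpha}<s<\infty$. Then $\rho$ and $v$ are bounded in $L^\infty$, and \eqref{boot} with $s$ close to $\frac d{d-\alpha}$ bounds $\rho$ in $L^1$. Another use of \eqref{exc} gives $\rho\le Cv^{\theta_d}$. Also, $v$ tends to zero at infinity, uniformly along the sequence.

Let $g=\rho1_{B_R}$. Since $Gg\le v$, and \eqref{hold} remains true with a slightly smaller exponent, for large $R$ we have $CG(1_{B_R^c}(2Gg)^{\theta_d})\le Gg$. Therefore
$$
(v-2Gg)^+\le C\,G\bigl(1_{B_R^c}v^{\theta_d-1}(v-2Gg)^+\bigr).
$$
By \eqref{theta} the potential $1_{B_R^c}v^{\theta_d-1}$ is small in $L^{d/\alpha}$ for large $R$, and so $v\le2Gg$. As $g\le CP_1$ and $GP_1=U$, we obtain $\rho\le CU^{\theta_d}$. By \eqref{hold} the convergence holds also in $L^1$. The sizes thus converge to a positive limit, so the dilations used above were bounded.
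\end{proof}

Note that by \eqref{hold} every extremal has a finite logarithmic moment.

\section{\textbf{An entropy problem on the line}}

Put $\theta=c/b$ and $\zeta=(1+\beta)\theta-1$. Fix $\beta_0\in(\alpha\vee\frac32,2)$ such that $\zeta>2$ for $\beta=\beta_0$, and let $\beta\in[\beta_0,2)$. Then $2<\zeta<3$. Until the end of Subsection~5.1, constants $C$ depend on $\alpha$, but not on $\beta$ or $d$. The density of $Z$ is unimodal, and it is at most $Cw$ and at least $w/C_\beta$, where $w(x)=\langle x\rangle^{-1-\beta}$. It is asymptotic to $A_\beta|x|^{-1-\beta}$ at infinity, with $A_\beta>0$.

We write $h$ for differential entropy, $\sH$ for discrete entropy, $\mathsf I$ for mutual information and $\mathsf D$ for relative entropy; see \cite{CT}. Consider the probability densities $\nu$ on $\RR$ such that $h(\nu)$ and $\sH(\lfloor X\rfloor)$ are finite for $X\sim\nu$. Define
$$
\cS(\nu)=b\,h(\nu)+\log\int_0^\infty\tau^{\alpha-1}e^{-c\,h(Q_\tau\nu)}\,\D\tau,\qquad \cS^*=\sup_\nu\cS(\nu).
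$$
The functional $\cS$ is invariant under translations and dilations. Since
\begin{equation}\label{hlow}
h(Q_\tau\nu)\ge h(\nu)\vee\bigl(h(Z)+\log\tau\bigr),
\end{equation}
we have $|\cS^*|\le C$. Let $\pi_\nu$ be the probability measure proportional to $\tau^{\alpha-1}e^{-c\,h(Q_\tau\nu)}\D\tau$. Denote by $\Ent(\pi)$ the relative entropy of a probability measure $\pi$ with respect to $\tau^{\alpha-1}\D\tau$. Then
\begin{equation}\label{gibbs}
b\,h(\nu)-c\int h(Q_\tau\nu)\,\pi(\D\tau)-\Ent(\pi)=\cS(\nu)-\mathsf D(\pi\Vert\pi_\nu).
\end{equation}
If $h(\nu)=0$ and $\cS(\nu)\ge\cS^*-1$, then the density of $\pi_\nu$ is at most $C\tau^{\alpha-1}\langle\tau\rangle^{-c}$. Let $\cO$ be the set of symmetric maximizers with $h(\nu)=0$.

\begin{lemma}\label{L3.1}
Let $h(\nu_k)=0$ and $\cS(\nu_k)\to\cS^*$. After translations, which are not needed if the $\nu_k$ are symmetric, a subsequence converges weakly to a maximizer $\nu$ with $h(\nu)=0$, and $\pi_{\nu_k}\to\pi_\nu$. In particular, $\cO$ is compact. It is tight uniformly in $\beta$.
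\end{lemma}

\begin{proof}
Let $X\sim\nu_k$ and $Y_\tau=X+\tau Z$. Let $\xi$ be independent and uniform on $[0,1]$, and put $J=\lfloor X/R+\xi\rfloor$. The integer $J-\lfloor Y_\tau/R+\xi\rfloor$ has first absolute moment at most $C\tau/R$, so $\sH(J\mid Y_\tau,\xi)\le C\sqrt{\tau/R}$. We have
$$
h(X)=h(X\mid J,\xi)+\sH(J\mid\xi),\qquad h(Y_\tau)=h(Y_\tau\mid J,\xi)+\sH(J\mid\xi)-\sH(J\mid Y_\tau,\xi).
$$
Apply \eqref{gibbs} with $\pi=\pi_{\nu_k}$ to $\nu_k$ and to the conditional laws of $X$ given $(J,\xi)$. This gives
$$
\alpha\,\sH(J\mid\xi)\le\cS^*-\cS(\nu_k)+CR^{-1/2}.
$$
For some $\xi$, the largest atom of $J$ has mass at least $e^{-\sH(J\mid\xi)}$. This proves the claims on tightness.

Let $\nu$ be a weak limit. We can write
$$
b\,h(\nu_k)-c\,h(Q_\tau\nu_k)=-\alpha\,h(Q_\tau\nu_k)-b\,\mathsf I(Z;Y_\tau).
$$
Mutual information is lower semicontinuous. So is $h(Q_\tau\nu_k)$, by Fatou's lemma, since these densities are uniformly bounded and converge pointwise. By \eqref{hlow} we may apply Fatou's lemma in $\tau$. It shows that both quantities are finite for $\nu$, that $\nu$ is a maximizer, and that for almost every $\tau$ both converge along a subsequence. Their difference is $h(\nu_k)$, so $h(\nu)=0$. The upper limit of the densities of $\pi_{\nu_k}$ is at most the density of $\pi_\nu$, and therefore $\pi_{\nu_k}\to\pi_\nu$.
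\end{proof}

\begin{lemma}\label{L3.2}
Every maximizer with $h(\nu)=0$ satisfies $\nu\le C\langle x\rangle^{-1-\zeta}$ after a translation, and no translation is needed for $\nu\in\cO$. For $\nu\in\cO$ the limit $A(\nu)=\lim_{|x|\to\infty}|x|^{1+\zeta}\nu(x)$ exists and is positive. If $V(\nu)$ denotes the variance, then
$$
\frac{\sup_{\cO}V}{\inf_{\cO}V}\to1\qquad\text{and}\qquad\frac{\sup_{\cO}A}{\inf_{\cO}A}\to1\qquad\text{as }\beta\to2 .
$$
\end{lemma}

\begin{proof}
Write $\pi=\pi_\nu$, $h_\tau=h(Q_\tau\nu)$ and $F=\int Q_\tau\log Q_\tau\nu\,\pi(\D\tau)$. For any density $\mu$ we have $h(Q_\tau\mu)\le-\int\mu\,Q_\tau\log Q_\tau\nu$, with equality for $\mu=\nu$. By \eqref{gibbs}, $\nu$ maximizes $b\,h(\mu)+c\int F\mu$. Hence $\nu$ is proportional to $e^{\theta F}$, and $h(\nu)=0$ determines the constant:
\begin{equation}\label{EL1}
\log\nu=\theta\int\bigl(Q_\tau\log Q_\tau\nu+h_\tau\bigr)\,\pi(\D\tau).
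\end{equation}
By Jensen's inequality, $Q_\tau\log Q_\tau\nu\le C+C|\log\tau|+\log(w*\nu)$. Thus $\nu\le C(w*\nu)^\theta$. By tightness $w*\nu$ is small outside a fixed interval, and $\theta>1$. So $\nu\le\varepsilon\,w*\nu+C_\varepsilon w$ for every $\varepsilon>0$. Iterating and using $w*w\le Cw$, we get $\nu\le Cw$, and then $\nu\le Cw^\theta$.

Consequently, $Q_\tau\nu(x)\sim A_\beta\tau^\beta|x|^{-1-\beta}$, and $|\log(Q_\tau\nu/w)|\le C_\beta(1+|\log\tau|)$. Dominated convergence in \eqref{EL1} yields
\begin{equation}\label{A}
A(\nu)=A_\beta^\theta\exp\Bigl(\theta\int(\beta\log\tau+h_\tau)\,\pi(\D\tau)\Bigr).
\end{equation}

Now let $\beta\to2$, choosing $\nu\in\cO$ arbitrarily for each $\beta$. The entropy power inequality \cite{CT} gives $e^{2h_\tau}\ge1+\tau^2e^{2h(Z)}$. The right-hand side tends to $1+4\pi e\tau^2$. Testing $\cS$ with a Gaussian shows that
$$
\liminf_{\beta\to2}\,e^{\cS^*}\ge\int_0^\infty\tau^{\alpha-1}(1+4\pi e\tau^2)^{-c/2}\,\D\tau .
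$$
Since $h_\tau$ is monotone in $\tau$, it follows that $e^{2h_\tau}\to1+4\pi e\tau^2$ for every $\tau>0$. By \eqref{A}, $A(\nu)/A_\beta^\theta$ has a positive limit independent of the choice of $\nu$. By the uniform decay, any weak limit of $\nu$ has zero entropy and gives equality in the entropy power inequality with Gaussian noise. It is therefore Gaussian, and $V(\nu)\to(2\pi e)^{-1}$.
\end{proof}

For $\tau,\sigma,\sigma'\ge0$, let $\cT_\tau(\sigma,\sigma')$ be the set of laws
$$
\int Q_\tau\bigl(\nu^{[\sigma]}*\tilde\nu^{[\sigma']}\bigr)\,\Pi(\D\nu,\D\tilde\nu),
$$
where $\Pi$ is a probability measure on $\cO\times\cO$ and $\nu^{[0]}=\delta_0$. The union of these sets over a compact range of parameters is compact.

\begin{proposition}[\textbf{Identification of the sizes}]\label{P3.1}
For every $\eta>0$ the following holds if $\beta$ is close enough to $2$. If $\cT_\tau(\sigma_1,\sigma_2)$ meets $\cT_{\tau'}(\sigma_3,\sigma_4)$, where $\sigma_1\le\sigma_2$ and $\sigma_3\le\sigma_4$, then
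$$
|\sigma_1-\sigma_3|+|\sigma_2-\sigma_4|\le\eta\max_i\sigma_i .
$$
\end{proposition}

\begin{proof}
By Lemma~\ref{L3.2}, an element of $\cT_\tau(\sigma,\sigma')$ has characteristic function
$$
e^{-\tau^\beta|\xi|^\beta}\Bigl(1-\tfrac12(\sigma^2V_1+\sigma'^2V_2)\xi^2+c_\zeta(\sigma^\zeta A_1+\sigma'^\zeta A_2)|\xi|^\zeta+o(|\xi|^\zeta)\Bigr),\qquad\xi\to0 .
$$
Here $c_\zeta>0$, and $V_i$, $A_i$ are averages of $V$, $A$ over $\cO$. Since $\beta<2<\zeta$, the law determines $\tau$ and both coefficients. Suppose the claim fails along a sequence $\beta\to2$, and normalize so that $\max_i\sigma_i=1$. By Lemma~\ref{L3.2}, in the limit we get two different unordered pairs with the same sum of squares and the same sum of powers of order $3\theta-1>2$. This is impossible by strict convexity.
\end{proof}

\section{\textbf{Extremals in high dimension}}

In this section $\rho\in\cE(H_0)$ has size $1$, so it is a probability density with $\norm\rho_a=1$. Limits are taken as $d\to\infty$ with $\beta$ fixed, and are uniform in $\rho$. Inequalities are asserted for $d$ large, depending on $\beta$. Put $S=S(H_0)$.

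\begin{lemma}\label{L4.1}
We have $\liminf_{d\to\infty}\log S\ge\cS^*$.
\end{lemma}

\begin{proof}
Let $\nu$ be a maximizer of $\cS$ and $\mu=\nu^{\otimes d}$. By Lemma~\ref{L3.2}, $\norm\mu_a=\norm\nu_a^d\to e^{-b\,h(\nu)}$. Unimodality gives $Q_{\tau'}\ge(\tau/\tau')^dQ_\tau$ for $\tau'\ge\tau$, and so $G_0\mu\ge(Cd)^{-1}\tau^\alpha Q_\tau\mu$. By Jensen's inequality,
$$
\norm{G_0\mu}_r^r=\int_0^\infty\tau^{\alpha-1}\int Q_\tau\mu\,(G_0\mu)^p\,\D x\,\D\tau\ge\int_0^\infty\tau^{\alpha-1}\Bigl(\frac{\tau^\alpha}{Cd}\Bigr)^pe^{-pd\,h(Q_\tau\nu)}\,\D\tau .
$$
Since $pd\to c$, Fatou's lemma gives the result.
\end{proof}

Let $v=G_0\rho/S$, and define
$$
\phi=-\frac1d\log\rho^a,\qquad\psi=-\frac1d\log v^r,\qquad\text{so that}\qquad\rho^{a-1}=e^{-b\phi},\quad v^p=e^{-c\psi}.
$$
Consider a triple $(X,\tau,Y)$ with law
$$
\Prob(\D x,\D\tau,\D y)=S^{-1}\rho(x)\,\tau^{\alpha-1}Q_\tau(y-x)\,v(y)^p\,\D x\,\D\tau\,\D y .
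$$
By \eqref{EL}, $X$ has density $\rho^a$ and $Y$ has density $v^r$. Under $\Prob$ we write $\phi=\phi(X)$ and $\psi=\psi(Y)$. Note that $\ex e^{b\phi}=\norm\rho_1=1$.

\begin{lemma}\label{L4.2}
For bounded measurable $f$ and $g$ we have
\begin{equation}\label{poinc}
\Var f(X)\le\frac c\alpha\,\ex\bigl(f(X)-g(Y)\bigr)^2 .
\end{equation}
Moreover, $\ex\bigl[\phi^2+\psi^2+\log^+\tau+e^{\lambda\phi}\bigr]\le C$ for some $\lambda>b$ depending only on $\alpha$.
\end{lemma}

\begin{proof}
Since $\ex[f(X)\mid Y]=G_0(f\rho)(Y)/(Sv(Y))$ and $S=\norm{G_0}$, the pair $(X,Y)$ is hypercontractive:
\begin{equation}\label{hyp}
\norm{\ex[f(X)\mid Y]}_{L^r(\Prob)}\le\norm{f(X)}_{L^a(\Prob)},\qquad\norm{\ex[g(Y)\mid X]}_{L^{a'}(\Prob)}\le\norm{g(Y)}_{L^{r'}(\Prob)}.
\end{equation}
Expanding the first inequality to second order around $f=1$ gives $\Var\ex[f(X)\mid Y]\le\frac{a-1}{r-1}\Var f(X)$. As $\frac{a-1}{r-1}\le\frac bc$, this proves \eqref{poinc}.

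Next we compare $\phi$ with $\psi$, using $S\ge1/C$ and $\norm{Q_\tau}_\infty\le(C/\tau)^d$. Let $0<\lambda_0<b$. By Jensen's inequality, $Q_\tau(e^{-s\psi})\le(C/\tau)^s$ for $0\le s\le c$. Hence
$$
\ex\bigl[e^{\lambda_0\psi};\tau>e^\phi\mid X\bigr]\le Ce^{b\phi}\int_{e^\phi}^\infty\tau^{\alpha-1-c+\lambda_0}\,\D\tau\le C_{\lambda_0}e^{\lambda_0\phi},\qquad
\ex\bigl[e^{c\psi};\tau\le e^\phi\mid X\bigr]\le Ce^{c\phi}.
$$
Together these give
\begin{equation}\label{up}
\ex[e^{\lambda_0\psi}\mid X]\le C_{\lambda_0}e^{\lambda_0\phi}.
\end{equation}
Given $Y=y$, the density of $(X,\tau)$ is $S^{-1}e^{d\psi/r}\rho(x)\tau^{\alpha-1}Q_\tau(y-x)$. Let $z>0$. On the event $\{\tau>e^{\psi+z}\}$ use $Q_\tau\rho\le(C/\tau)^{d/a}$. On $\{\tau\le e^{\psi+z},\ \phi>\psi+z\}$ use $\rho\le e^{-d(\psi+z)/a}$. Since $d/a-\alpha=d/r$, we obtain
\begin{equation}\label{down}
\Prob(\phi\vee\log\tau>\psi+z\mid Y)\le C^de^{-dz/r}.
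\end{equation}
Thus $\ex e^{K(\phi-\psi)}\le C_K$ for every fixed $K>0$. With \eqref{up} this gives $\ex(\phi-\psi)^2\le C$. By \eqref{poinc} and truncation, $\Var\phi\le C$.

Choose $\lambda_0<b$ with $\lambda_1=\lambda_0c/b>b$. Apply the second inequality in \eqref{hyp} to $g=e^{\lambda_1\psi/a'}$. By Jensen's inequality and \eqref{up},
$$
\norm{e^{\ex[\psi\mid X]}}_{L^{\lambda_1}(\Prob)}\le\norm{e^\psi}_{L^{\lambda_0}(\Prob)}\le C\norm{e^\phi}_{L^{b}(\Prob)}=C .
$$
Writing $\phi=\ex[\psi\mid X]+\ex[\phi-\psi\mid X]$ and using H\"older's inequality, we get $\ex e^{\lambda\phi}\le C$ for a fixed $\lambda\in(b,\lambda_1)$. Since $\ex e^{b\phi}=1$, it follows that $\Prob(|\phi|\le C)\ge1/C$. With the variance bound this gives $\ex\phi^2\le C$. The bounds for $\psi$ and $\tau$ follow.
\end{proof}

As $\rho=e^{b\phi}\rho^a$, the function $\phi$ is tight under $\rho$ as well.

Next we cut $\Rd$ into cells. Let $n=\lfloor\log d\rfloor$, and put
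$$
g_\tau=-\frac1d\,Q_\tau\log Q_\tau\rho,\qquad\tau\in\{k/n:1\le k\le n^2\}.
$$
Truncate $\phi$ and all these $g_\tau$ at $\pm n$, and round them down to multiples of $1/n$. A \emph{cell} is a common level set of the resulting functions. Cells are invariant under changes of sign of the coordinates, and there are $e^{o(\sqrt d)}$ of them. We call a cell $B$ \emph{heavy} if $\rho(B)=\int_B\rho\ge e^{-\sqrt d}$. The other cells have total mass $o(1)$. Below, $\dist$ is a bounded metric for weak convergence of the form $\sum_k2^{-k}|\int f_k\,\D(\mu-\mu')|$, with $f_k$ continuous and $|f_k|\le1$.

\begin{lemma}\label{L4.3}
Consider a sequence of heavy cells $B$ on which $\phi$ tends to a finite limit $s$. Let $X$ have density $\mu=\rho1_B/\rho(B)$, and let $\nu_i$ be the conditional law of $X_i$ given $X_1,\dots,X_{i-1}$. Then
$$
\frac1d\sum_{i=1}^d\ex\dist\bigl(\nu_i^{[e^{-s}]},\cO\bigr)\to0 .
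$$
If $|s|\le1$, then also $\sH(\lfloor X\rfloor)\le Cd$.
\end{lemma}

\begin{proof}
Put $h_0=h(\mu)/d$ and $h_\tau=h(Q_\tau\mu)/d$. Then $h_0\to s$. Since $\norm{v^p}_{r'}=1$, equation \eqref{EL} gives
\begin{equation}\label{near}
\int_0^\infty\tau^{\alpha-1}\norm{Q_\tau\mu}_r\,\D\tau\ge\int v^pG_0\mu=S\int\mu\,e^{-b\phi}\ge(1-o(1))\,e^{\cS^*-bh_0}.
\end{equation}
Changing the $i$th coordinate of $z$ from $z_i$ to $0$ changes $\log Q_\tau\rho(x+\tau z)$ by at most $C_\beta\log(2+|z_i|)$. So the $i$th martingale difference of $\log Q_\tau\rho(x+\tau\mathbf Z)$ is bounded by $C_\beta\log(2+|Z_i|)$. It follows that $Q_\tau[(Q_\tau\rho)^p]\le e^{C_\beta dp^2}e^{-dpg_\tau}$. Hence, for $\tau$ in the grid,
$$
\norm{Q_\tau\mu}_r^r\le\rho(B)^{-p}\int\mu\,Q_\tau[(Q_\tau\rho)^p]\le(1+o(1))\int\mu\,e^{-dpg_\tau}.
$$
We have $h_\tau\le\int\mu g_\tau$, because relative entropy is non-negative. On $B$, either $g_\tau\ge n$ or its oscillation is at most $1/n$. Therefore $\norm{Q_\tau\mu}_r\le e^{-ch_\tau}+o(1)$, uniformly on the grid. Both $\norm{Q_\tau\mu}_r$ and $e^{-ch_\tau}$ are non-increasing in $\tau$ and bounded by $C_s\langle\tau\rangle^{-c}$. Thus \eqref{near} implies
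\begin{equation}\label{near2}
bh_0+\log\int_0^\infty\tau^{\alpha-1}e^{-ch_\tau}\,\D\tau\ge\cS^*-o(1).
\end{equation}

Let $\pi$ be the probability measure proportional to $\tau^{\alpha-1}e^{-ch_\tau}\D\tau$. Along a subsequence it has a weak limit $\pi_\infty$. Let $I$ be a uniform random index. The chain rule gives
$$
h_0=\ex\,h(\nu_I),\qquad h_\tau\ge\ex\,h(Q_\tau\nu_I).
$$
By \eqref{gibbs} and \eqref{near2}, the non-negative quantity $\Delta=\cS^*-\cS(\nu_I)+\mathsf D(\pi\Vert\pi_{\nu_I})$ tends to zero in mean. By \eqref{hlow} and \eqref{gibbs}, $\Delta\ge\alpha|h(\nu_I)|-C_s$. So $h(\nu_I)$ is uniformly integrable. The laws $\nu_I$ are symmetric. By Lemma~\ref{L3.1} they approach in probability, together with their entropies, the set of symmetric maximizers $\nu$ with $\pi_\nu=\pi_\infty$. For a maximizer, the density of $\pi_\nu$ with respect to $\tau^{\alpha-1}\D\tau$ tends to $e^{-\cS^*-\alpha h(\nu)}$ as $\tau\to0$. Hence all these maximizers have the same entropy, which must be $\lim\ex\,h(\nu_I)=s$. This proves the first claim.

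If $|s|\le1$, then \eqref{near2} gives $h_{\tau_0}\le C$ for some $\tau_0=1/C$. With $Y=X+\tau_0\mathbf Z$ we get
$$
\sH(\lfloor X\rfloor)\le\mathsf I(X;Y)+\sH(\lfloor X\rfloor-\lfloor Y\rfloor)\le Cd.\qedhere
$$
\end{proof}

Denote by $\mathsf e(x)=\frac1d\sum_i\delta_{x_i}$ the empirical law of the coordinates of $x$.

\begin{proposition}[\textbf{Empirical law of an extremal}]\label{P4.1}
\leavevmode
\begin{itemize}
\item[(i)] Let $\rho$ and $\tilde\rho$ be extremals of size $1$, and let $X\sim\rho$, $\tilde X\sim\tilde\rho$ and $\mathbf Z$ be independent. Then
$$
\dist\Bigl(\mathsf e(\lambda X+\tilde\lambda\tilde X+\tau\mathbf Z),\ \cT_\tau\bigl(\lambda e^{\phi(X)},\tilde\lambda e^{\tilde\phi(\tilde X)}\bigr)\Bigr)\to0
$$
in probability, uniformly for bounded $\lambda,\tilde\lambda,\tau\ge0$.
\item[(ii)] For every $\eta>0$ we have $\lim_{\beta\to2}\limsup_{d\to\infty}\sup_\rho\rho(|\phi|>\eta)=0$.
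\end{itemize}
\end{proposition}

\begin{proof}
Condition on the cells of $X$ and $\tilde X$. By tightness we may assume that they are as in Lemma~\ref{L4.3}. Given the preceding coordinates of all three vectors, the $i$th coordinate of the sum has law $Q_\tau(\nu_i^{[\lambda]}*\tilde\nu_i^{[\tilde\lambda]})$. The law of large numbers for bounded martingale differences and Lemma~\ref{L4.3} give (i).

To prove (ii), let $\eta_1>0$. By Proposition~\ref{P3.1}, for $\beta$ close to $2$ the sets $\cT_\tau(0,e^s)$ and $\cT_{\tau'}(0,e^{s'})$ are disjoint whenever $|s-s'|\ge\eta_1$. On the event $\{|\phi|,|\psi|,\tau\le R\}$, the measure $\Prob$ has a bounded density with respect to $\rho(x)\tau^{\alpha-1}Q_\tau(y-x)\,\D x\,\D\tau\,\D y$. By (i), on this event $\mathsf e(Y)$ approaches $\cT_\tau(0,e^{\phi})$ in probability. By compactness, $\phi(X)$ can then be recovered from $Y$ up to an error $\eta_1$, outside an event of probability $o(1)$. Letting $R$ grow and using Lemma~\ref{L4.2}, we find functions $g$ with $\Prob(|\phi(X)-g(Y)|>\eta_1)\to0$. Now \eqref{poinc} gives
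$$
\Var\arctan\phi\le C\eta_1^2+o(1).
$$
Thus $\phi$ is close in probability to a constant, in the iterated limit of (ii). The bounds in Lemma~\ref{L4.2} are uniform in $\beta$. Hence $e^{b\phi}$ is uniformly integrable, and $\ex e^{b\phi}=1$ forces the constant to tend to zero. Since $\rho=e^{b\phi}\rho^a$, the claim follows.
\end{proof}

\section{\textbf{Failure of the Liouville theorem}}

We can now state the main result.

\begin{theorem}[\textbf{Subcritical entire solutions}]\label{main}
For every $\alpha\in(0,2)$ there is $d_0$ such that for every $d\ge d_0$ there exists an operator $H$ of the form \eqref{op}, with $k$ smooth, even and strictly positive, having the following property. Let $p=10/(d-10)$, and let $(p,q_*)$ lie on the critical hyperbola. Then for every $q$ in a neighbourhood of $q_*$, the system \eqref{LE} has a bounded, smooth, strictly positive solution. It is periodic in $x_1$ and tends to zero away from the $x_1$-axis. In particular, such solutions exist for exponents satisfying \eqref{sub}.
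\end{theorem}

\subsection{The interaction functional}

Write $x=(y,z)\in\RR^2\times\RR^m$, where $m=d-2$, and let a bar denote integration over $y$. For $F,F'\ge0$ on $\RR^m$ put
$$
\Phi(F,F')=\int\bigl((F+F')^r-F^r-F'^r\bigr)\,\D z .
$$
This is non-decreasing in each argument. Since $(1+s)^r-1-s^r\le Cp\,s\log(e/s)$ for $0<s\le1$, we have
\begin{equation}\label{Phi}
\Phi(F,F)\ge p\norm F_r^r,\qquad\Phi(F,F')\le Cp\int(FF')^{r/2}.
\end{equation}
For an operator $H$ let $\Gamma=\int_0^\infty t\bar P_t\,\D t$. If $f\in L^1\cap L^r$, then $\Gamma*f\in L^r(\RR^m)$, and scaling gives
\begin{equation}\label{dil}
\norm{\Gamma*f^{[\lambda]}}_r\le\lambda^{-5}\norm{\Gamma*f}_r,\qquad\lambda\ge1,
\end{equation}
because $m/r'-2\alpha\ge5$. Let $\kappa=(2+\alpha)r-2$, so that $0<\kappa<3$. Given even probability densities $f_1,f_2\in L^r(\RR^m)$ and a pair $\br=(\rho_0,\rho_1)$ of non-negative integrable functions on $\Rd$, define
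$$
\Theta(\br)=\sum_{j\ge1}j^{-\kappa}\sum_{i=0}^1\Phi\bigl(\Gamma*\bar\rho_i*f_1^{[j]},\ \Gamma*\bar\rho_{i+j}*f_2^{[j]}\bigr).
$$
Here and below the indices of $\rho$ are read modulo $2$. In a fixed dimension, $\Theta$ is jointly continuous in $H$, $\rho_i\in L^1$ and $f_i\in L^1\cap L^r$. Finally, put
$$
\mathfrak d(\br)=|\log\sigma(\rho_0)|\vee\bigl|\log\tfrac12\sigma(\rho_1)\bigr| .
$$

\begin{proposition}[\textbf{Local maximum of the interaction}]\label{P5.1}
There is $\beta$ such that for all large $d$ there exist a non-empty open set $\sU\subset\sU_0$, even probability densities $f_1,f_2\in C_c^\infty(\RR^m)$ and $\vartheta>0$ such that for every $H\in\sU$:
\begin{itemize}
\item[(a)] some $\br\in\cE(H)^2$ with $\mathfrak d(\br)=0$ has $\Theta(\br)\ge3\vartheta$;
\item[(b)] every $\br\in\cE(H)^2$ with $\frac1{10}\le\mathfrak d(\br)\le\frac15$ has $\Theta(\br)\le\vartheta$.
\end{itemize}
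\end{proposition}

\begin{proof}
First let $H=H_0$. Then $\Gamma$ is a multiple of $\int_0^\infty\tau^{2\alpha-1}Q_\tau\,\D\tau$, and we ignore the constant factor. Take any $\rho_*\in\cE(H_0)$ of size $1$, and put
$$
f_1=Q_1\bar\rho_*^{[2]},\qquad f_2=Q_1\bar\rho_* .
$$
Then $\norm{\Gamma*f_i}_r\le C$.

For $\br=(\rho_*,2^b\rho_*^{[2]})$, the term with $j=1$, $i=0$ is $\Phi(F,2^bF)$, where $F=\Gamma*Q_1(\bar\rho_**\bar\rho_*^{[2]})$. Let $\beta$ be close to $2$. By Proposition~\ref{P4.1}(ii), the heavy cells on which $|\phi|\le1$ carry at least half of the mass of $\rho_*$. Let $X,\tilde X$ be independent samples of $\rho_*$ conditioned on the union of these cells. Then $F\ge F_1/C$, where $F_1$ is the density of the last $m$ coordinates of $X+2\tilde X+\tau\mathbf Z$, with a suitable independent random $\tau\in[1,3]$. By Lemma~\ref{L4.3} and the bound on the number of cells,
$$
h(F_1)\le\sH(\lfloor X\rfloor)+\sH(\lfloor\tilde X\rfloor)+Cd\le Cd .
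$$
Jensen's inequality gives $\norm{F_1}_r\ge e^{-h(F_1)/r'}\ge1/C$. By \eqref{Phi},
\begin{equation}\label{lower}
\Theta(\rho_*,2^b\rho_*^{[2]})\ge p/C_1,
\end{equation}
with $C_1$ independent of $\beta$ and $d$.

Next let $\br\in\cE(H_0)^2$ have sizes $\sigma_0,\sigma_1$ with $\frac1{10}\le\mathfrak d(\br)\le\frac15$, and let $\varepsilon>0$. By \eqref{Phi} and \eqref{dil}, the terms with $j>R$ sum to at most $\varepsilon p$ if $R$ is large, independently of $\beta$ and $d$. Similarly, the part $\tau>R$ of $\Gamma$ contributes at most $\varepsilon$ to the $L^r$ norms of the arguments of $\Phi$.

Fix $j\le R$ and $i$. The unordered pairs $\{\sigma_i,2j\}$ and $\{\sigma_{i+j},j\}$ can coincide only if $\sigma_i=j$ and $\sigma_{i+j}=2j$. As $\mathfrak d(\br)\le\frac15$, this forces $j=1$, $i=0$ and $\mathfrak d(\br)=0$. By compactness the pairs stay uniformly apart, even after each entry is multiplied by a factor in $[e^{-\eta},e^\eta]$, with $\eta=\eta(R)$. Up to bounded factors, the two arguments of $\Phi$, truncated at $\tau=R$, are mixtures of the densities of the last $m$ coordinates of
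$$
\sigma_iX+2j\tilde X+\tau\mathbf Z\qquad\text{and}\qquad\sigma_{i+j}X'+j\tilde X+\tau\mathbf Z,\qquad1\le\tau\le2R,
$$
where $X,X',\tilde X$ are sampled from extremals of size $1$. Take $\beta$ close to $2$ and then $d$ large. By Propositions~\ref{P3.1} and \ref{P4.1}, the empirical laws of these two vectors lie, with probability as close to $1$ as we wish, in disjoint neighbourhoods of two disjoint compact sets. Omitting two coordinates does not affect this.

The densities in question are bounded by $C^d$, and $\norm g_r\le\norm g_\infty^{1/r'}\norm g_1^{1/r}$. So there is a set $\Omega\subset\RR^m$ such that the first argument of $\Phi$ has $L^r$ norm at most $2\varepsilon$ outside $\Omega$, and the second has $L^r$ norm at most $2\varepsilon$ on $\Omega$. By \eqref{Phi} and \eqref{dil}, the term is at most $Cp\sqrt\varepsilon\,j^{-5/2}$. Hence $\Theta(\br)\le Cp\sqrt\varepsilon$. We now fix $\varepsilon$, $\beta$ and $d$ so that this is at most $p/(5C_1)$, and put $\vartheta=p/(4C_1)$.

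By continuity and Lemma~\ref{L2.1}(ii), for each $\rho_*$ we can replace $f_1,f_2$ by smooth, compactly supported, even densities, and find a closed ball $\mathcal B\subset L^1$ centred at $\rho_*$, with the following property. For all $H$ near $H_0$, (b) holds, and (a) holds provided that $H$ has an extremal of size $1$ in $\mathcal B$. The interiors of finitely many such balls $\mathcal B_k$ cover the extremals of size $1$ of $H_0$, and hence those of every nearby $H$. The sets of operators having an extremal of size $1$ in $\mathcal B_k$ are relatively closed, and they cover a neighbourhood of $H_0$. So one of them has non-empty interior in this neighbourhood, and we take $\sU$ to be this interior.
\end{proof}

\subsection{Periodic solutions}

From now on $\beta$, $d$, $\sU$, $f_1$, $f_2$ are fixed, and constants may depend on them. We use two classical facts on regular operators in dimension $n$. Their heat kernels are comparable to $t(t^{1/\alpha}+|x|)^{-n-\alpha}$ \cite{CK}, and $P_t(x)/(tN(x))\to1$ as $|x|\to\infty$ \cite{Dz}.

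\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Step 1: the operators.} Choose a regular $H_1\in\sU$, with jump kernel $N_1$. Let $\chi$ be smooth, with $1_{[-0.9,0.9]}\le\chi\le1_{[-1,1]}$. For a small $\delta>0$ define on $\RR^2$
$$
k_1(y)=|y_2|^{-2-\alpha}\chi\Bigl(\frac{y_1/y_2-1}\delta\Bigr),\qquad k_2(y)=|y_2|^{-2-\alpha}\chi\Bigl(\frac{y_1/y_2+1}\delta\Bigr).
$$
For $\varepsilon>0$ and $\ell\ge1$, let $H_\ell$ have the jump kernel
$$
N_\ell(y,z)=N_1(y,z)+\varepsilon\sum_{i=1}^2k_i(y)\,f_i^{[2|y_2|/\ell]}(z).
$$
This is even, homogeneous of degree $-d-\alpha$, and smooth and positive off the origin. So $H_\ell$ is regular. (To avoid a clash with $H_1$, we only use $\ell>1$.) As $\ell\to\infty$, it converges to the operator $H_\infty$ obtained by replacing the dilated $f_i$ by $\delta_0$. The function $\Gamma$ is the same for $H_\infty$ and $H_1$. With this $\Gamma$, put
$$
w_j(\eta,\cdot)=\sum_{i=1}^2k_i(\eta-je_1)\,\Gamma*\bar\rho_j*f_i^{[2|\eta_2|]},\qquad\eta\in\RR^2,\ j\in\mathbb Z,
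$$
$$
\Theta_\delta(\br)=\int_{(0,2)\times\RR}\int_{\RR^m}\Bigl[\Bigl(\sum_jw_j\Bigr)^r-\sum_jw_j^r\Bigr]\D z\,\D\eta .
$$
By \eqref{dil}, the region $|\eta_2|>1/(10\delta)$ contributes $O(\delta^6)$. In the remaining region, the integrand vanishes except where the support of some $k_1(\cdot-ie_1)$ crosses that of some $k_2(\cdot-(i\pm j)e_1)$, $j\ge1$. Use the arguments $s_1,s_2$ of $\chi$ as coordinates there. Then $2|\eta_2|=j(1+O(\delta))$ and $\D\eta=\frac12\delta^2\eta_2^2(1+O(\delta))\,\D s_1\D s_2$. By the monotonicity of $\Phi$,
$$
3.24\,\Theta(\br)-o(1)\le2^{-\kappa}\delta^{-2}\Theta_\delta(\br)\le4\,\Theta(\br)+o(1),\qquad\delta\to0,
$$
uniformly for $\br$ bounded in $L^1$. We fix $\delta$ small, and then $\varepsilon$ so small that $H_\infty\in\sU$. Then there is $\vartheta'>0$ such that, for $\br\in\cE(H_\infty)^2$, the inequality $\Theta\ge3\vartheta$ with $\mathfrak d=0$ implies $\Theta_\delta\ge2\vartheta'$, and
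\begin{equation}\label{collar}
\Theta_\delta(\br)\le\vartheta'\qquad\text{if }\tfrac1{10}\le\mathfrak d(\br)\le\tfrac15 .
\end{equation}

Let $a_\ell$ be any numbers with $|a_\ell-a|\le\ell^{-3}$, and put $q_\ell=1/(a_\ell-1)$. It suffices to solve \eqref{LE} for $H_\ell$ and $(p,q_\ell)$ along a subsequence of an arbitrary sequence $\ell\to\infty$. We pass to subsequences without comment, and $P_t,G,U$ refer to $H_\ell$.

\medskip
\emph{Step 2: an obstacle.} For $1\le s\le\infty$, the heat kernel of $H_1$ satisfies $\norm{P_t(y,\cdot)}_s\le Ct^{-m/(\alpha s')}\norm{P_t(y,\cdot)}_1$. This inequality survives convolution with a probability measure, so it holds for $H_\ell$ with the same constant. The $y$-marginal of $P_t$ is the heat kernel of a regular planar operator which does not depend on $\ell$. Hence
\begin{equation}\label{slice}
\norm{P_t(y,\cdot)}_s\le Ct^{1-\frac m{\alpha s'}}(t^{1/\alpha}+|y|)^{-2-\alpha},\qquad\text{and}\qquad\norm{U(y,\cdot)}_s\le C\langle y\rangle^{-2-\alpha}\ \text{ for }s\ge a .
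\end{equation}
Write $F^\#=\sum_jF(\cdot-j\ell e_1)$. For a small $\gamma>0$ define
$$
\omega(y,z)=\langle y\rangle^{-\gamma}\int_1^\infty t^{-1-\gamma}P_t(y,z)\,\D t .
$$
Then $\omega\le U$ and $G\omega\le C\langle y\rangle^{0}U=CU$. Also, $\omega$ converges in $L^1\cap L^\infty$ to the corresponding positive function $\omega_\infty$ for $H_\infty$. Fix $\theta'\in(\frac{d-1}{d-1-\alpha},\theta_{d-1})$, and put $\gamma'=\gamma/(\theta'-1)$. By \eqref{slice},
$$
\bigl(\langle y\rangle^{\gamma'}P_t\bigr)^\#\le Ct^{-(d-1-\gamma')/\alpha},\qquad t\ge1 .
$$
Since $\frac1{\theta'-1}<\frac{d-1}\alpha-1$, H\"older's inequality in $(j,t)$ gives, for small $\gamma$,
\begin{equation}\label{dom}
(U^\#)^{\theta'}\le C\omega^\#,\qquad U^{\theta'}\le C\omega .
\end{equation}

A pair $\br$ of even functions defines the chain $\varrho=\sum_j\rho_j(\cdot-j\ell e_1)$, which we regard as a function on the cylinder $\mathcal C=\Rd/(2\ell e_1\mathbb Z)$. Put $T\varrho=\bigl(G((G\varrho)^p)\bigr)^{q_\ell}$. Suppose that $0\le\rho_i\le K\omega$. Then $G\varrho\le CKU^\#$, and $P_tU^\#\le U^\#\wedge Ct^{1-(d-1)/\alpha}$. By \eqref{exc} and \eqref{dom}, for some $\gamma''>0$ and all large $\ell$,
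\begin{equation}\label{gain}
T\varrho\le C_K(U^\#)^{\gamma''}\omega^\# .
\end{equation}
By \eqref{slice} and the uniform convergence of $U$, the function $U^\#$ is as small as we wish outside the balls $B_R(j\ell e_1)$, if $R$ and $\ell$ are large.

\medskip
\emph{Step 3: the interaction.} Put $I_\ell(\br)=\int_{\mathcal C}(G\varrho)^r-\sum_{i=0}^1\norm{G\rho_i}_r^r$. We claim that if $0\le\rho_i^\ell\le K\omega$, then $0\le I_\ell(\br^\ell)\le C_K\ell^{-\kappa}$, and that
\begin{equation}\label{inter}
\ell^\kappa I_\ell(\br^\ell)\to\varepsilon^r\Theta_\delta(\br)\qquad\text{if }\br^\ell\to\br\text{ in }L^1 .
\end{equation}
Fix $\eta\ne0$ and $t>0$. First we show that, locally uniformly in $y'$,
\begin{equation}\label{far}
\ell^{2+\alpha}P_t(\ell\eta-y',\cdot)\to\varepsilon t\sum_ik_i(\eta)\,\bar P_t*f_i^{[2|\eta_2|]}\qquad\text{in }L^r(\RR^m),
\end{equation}
where $\bar P_t$ on the right belongs to $H_\infty$. Keep only the paths having exactly one jump with $|y|>\ell|\eta|/2$. This bounds the left-hand side from below by the right-hand side, plus the term $t\bar P_t*N_1(\eta,\cdot)^{[\ell]}$, plus an error tending to zero in $L^1$. By the asymptotics of the planar marginal, this lower bound accounts for the whole mass in the limit. Hence the remainder tends to zero in $L^1$. The additional term is $O(\ell^{-m})$ in $L^\infty$, and the left-hand side is bounded in $L^\infty$ by \eqref{slice}. This proves \eqref{far}.

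Convolve \eqref{far} with $\rho_j^\ell1_{\{|y|\le R\}}$ and integrate in $t$. For domination use \eqref{slice}, with $s=1$ for $t\le1$ and $s=r$ for $t>1$. The potential of $\rho_j^\ell1_{\{|y|>R\}}$ is at most $CKR^{-\gamma}U$. Hence the functions $v_j=G\rho_j^\ell(\cdot-j\ell e_1)$ satisfy
$$
\ell^{2+\alpha}v_j(\ell\eta,\cdot)\to\varepsilon w_j(\eta,\cdot)\quad\text{in }L^r,\qquad\ell^{2+\alpha}\norm{v_j(\ell\eta,\cdot)}_r\le C_K|\eta-je_1|^{-2-\alpha}.
$$
With $W=\sum_{j\ne0}v_j$ we have $0\le(\sum v_j)^r-\sum v_j^r\le C(v_0^pW+W^r)$. On the strip $|\eta_1|\le\frac12$, the rescaled $z$-integral of this expression is at most
$$
C_K\bigl(|\eta|^{-(2+\alpha)p}\langle\eta\rangle^{-1-\alpha}+\langle\eta\rangle^{-(1+\alpha)r}\bigr),
$$
which is integrable. The other strip is treated in the same way, and the claim follows by dominated convergence.

The same bound with $a$ in place of $r$ shows that
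\begin{equation}\label{overlap}
0\le\int_{\mathcal C}\varrho^a-\sum_i\norm{\rho_i}_a^a=o(1)
\end{equation}
if $\rho_i\le K\omega$. If $\rho_i\le KU^{\theta_d}$, it gives $O(\ell^{2-(2+\alpha)a\theta_d})$, which is $o(\ell^{-\kappa})$ by \eqref{theta}.

\medskip
\emph{Step 4: a local minimax.} Consider
$$
J_\ell(\varrho)=\frac1{a_\ell}\int_{\mathcal C}\varrho^{a_\ell}-\frac1r\int_{\mathcal C}(G\varrho)^r .
$$
Under the obstacle, replacing $a_\ell$ by $a$ changes $J_\ell$ by $O(\ell^{-3})=o(\ell^{-\kappa})$. Let $\mathcal K$ be the set of pairs in $\cE(H_\infty)^2$ with $\mathfrak d\le\frac1{10}$, each component being renormalized to have integral $1$. It is compact in $(L^a)^2$. Choose $\eta_0>0$ so that every pair of probability densities within distance $\eta_0$ of $\mathcal K$ has $\mathfrak d\le\frac15$ and $\norm{G_\infty\rho_i}_r\ge\frac12S(H_\infty)\norm{\rho_i}_a$. Let $M$ be a large constant, to be fixed below. Let $\mathcal N_\ell$ be the set of pairs of even probability densities $\rho_i\le M\omega$ within distance $\eta_0$ of $\mathcal K$. This set is weakly compact.

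For $\br\in\mathcal N_\ell$ and $\mathbf t=(t_0,t_1)$, let $j_\ell(\mathbf t,\br)$ be the value of $J_\ell$ on the chain of $\mathbf t\br=(t_0\rho_0,t_1\rho_1)$. By Step~3 it differs by $o(1)$, uniformly on $\mathcal N_\ell$ and locally in $\mathbf t$, from
\begin{equation}\label{dec}
\sum_{i=0}^1\Bigl(\frac{t_i^a}a\norm{\rho_i}_a^a-\frac{t_i^r}r\norm{G\rho_i}_r^r\Bigr).
\end{equation}
The third derivatives in $\mathbf t$ are locally bounded, so this holds in $C^2$. The function \eqref{dec} has a unique maximum point, which is non-degenerate and stays in a compact subset of the interior of a square $[t_*,1/t_*]^2$ independent of $M$. For large $\ell$, then, $j_\ell(\cdot,\br)$ has a unique maximum point in this square, and it is interior. Denote the maximum value by $\mathcal I_\ell(\br)$. The first term of $J_\ell$ is convex, and the second is weakly continuous under the obstacle, by dominated convergence. Hence $\mathcal I_\ell$ attains its minimum on $\mathcal N_\ell$, at some $\br^\ell$.

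The maximum of \eqref{dec} is at least
$$
E_\ell=2\Bigl(\frac1a-\frac1r\Bigr)S(H_\ell)^{-ar/(r-a)},
$$
with equality exactly for pairs of multiples of extremals. In that case the maximizing multiples have $L^a$ norm $S(H_\ell)^{-r/(r-a)}$. Denote the limit of these norms by $\lambda_*$. Take the pair given by Proposition~\ref{P5.1}(a) for $H_\ell$, and normalize it in $L^1$. By Lemma~\ref{L2.1}(ii) and \eqref{dom}, it belongs to $\mathcal N_\ell$ for large $M$ and $\ell$. Its limit comes from a pair in $\cE(H_\infty)^2$ with $\mathfrak d=0$ and $\Theta\ge3\vartheta$. By Step~3,
\begin{equation}\label{upper}
\mathcal I_\ell(\br^\ell)\le E_\ell-r^{-1}(\varepsilon\lambda_*)^r\ell^{-\kappa}\bigl(2\vartheta'-o(1)\bigr).
\end{equation}
On the other hand, evaluating $j_\ell(\cdot,\br^\ell)$ at the maximum point $\mathbf s^\ell$ of \eqref{dec} and using \eqref{overlap}, we get
\begin{equation}\label{lower2}
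\mathcal I_\ell(\br^\ell)\ge\max\eqref{dec}-r^{-1}I_\ell(\mathbf s^\ell\br^\ell)-o(\ell^{-\kappa}).
\end{equation}
It follows that $\rho_i^\ell/\norm{\rho_i^\ell}_a$ is extremizing for $H_\infty$. The weak limits of $\rho_i^\ell$ have integral $1$ because of the obstacle. By Lemma~\ref{L2.1}(i), $\br^\ell$ converges in $L^a$, and then in $L^1$, to multiples of a pair $\br^\infty\in\cE(H_\infty)^2$ with $\mathfrak d\le\frac15$. Now \eqref{inter}, \eqref{upper} and \eqref{lower2} give $\Theta_\delta(\br^\infty)\ge2\vartheta'$. By \eqref{collar}, $\mathfrak d(\br^\infty)<\frac1{10}$. So the distance from $\br^\ell$ to $\mathcal K$ tends to zero.

\medskip
\emph{Step 5: removal of the obstacle.} Let $\mathbf t$ be the maximum point of $j_\ell(\cdot,\br^\ell)$, and let $\varrho$ be the chain of $\mathbf t\br^\ell$. We have $t_i\rho_i^\ell\to\lambda_*\rho_i^\infty$. By \eqref{EL} these limits solve $\rho=(G_\infty((G_\infty\rho)^p))^{q_*}$. By the bounds of Step~2 and dominated convergence in time, $T\varrho(\cdot+i\ell e_1)\to\lambda_*\rho_i^\infty$ locally uniformly. By Lemma~\ref{L2.1}(ii) and \eqref{dom}, $\lambda_*\rho_i^\infty\le C_2\omega_\infty$, with $C_2$ independent of $M$. Using this near the centres $j\ell e_1$, and \eqref{gain} away from them, we obtain
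$$
T\varrho\le(C_2+1)\,\omega^\#
$$
for all large $\ell$. We now require $M\ge2(C_2+1)/t_*$.

The functions $\rho_i'=T\varrho(\cdot+i\ell e_1)\,\omega/\omega^\#$ are even, are bounded by $(C_2+1)\omega$, and have chain $T\varrho$. Their integrals $\mu_i$ satisfy $\mu_i-t_i\to0$, so $\rho_i'/\mu_i\le M\omega$. Therefore the pair
$$
\rho_i^s=\Bigl(1-\frac{s\mu_i}{t_i}\Bigr)\rho_i^\ell+\frac s{t_i}\rho_i',\qquad i=0,1,
$$
lies in $\mathcal N_\ell$ for small $s>0$. The maximum point in $\mathbf t$ is unique, and $\partial_{t_i}j_\ell=0$ there. Hence
$$
0\le\frac{\D}{\D s}\Big|_{s=0+}\mathcal I_\ell(\br^s)=J_\ell'(\varrho)[T\varrho-\varrho]=\int_{\mathcal C}\bigl(\varrho^{1/q_\ell}-(T\varrho)^{1/q_\ell}\bigr)(T\varrho-\varrho).
$$
The integrand is non-positive, and so $T\varrho=\varrho$.

Thus $u=\varrho^{1/q_\ell}$ and $v=G\varrho$ satisfy $u=G(v^p)$ and $v=G(u^{q_\ell})$. They are bounded, continuous, strictly positive and periodic in $x_1$. They tend to zero away from the $x_1$-axis, being dominated by positive powers of $U^\#$. The kernel of $G$ is homogeneous and smooth off the origin, so the usual local bootstrap shows that $u$ and $v$ are smooth and solve \eqref{LE} pointwise. For $a_\ell>a$ we have $q_\ell<q_*$, which is \eqref{sub}.
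\end{proof}

\begin{remark}
For $q=q_*$ the theorem gives a bounded positive solution on the critical hyperbola which does not decay along the $x_1$-axis. So for these operators the critical solutions need not have finite energy either.
\end{remark}

\begin{remark}
The proof uses compactness in several places, and gives no bound on $d_0$ or on the ratio $\max k/\min k$. The smallness of $p$ is essential to the method. We do not know whether the Gidas--Spruck theorem for the single equation $Hu=u^p$ holds for all symmetric stable operators.
\end{remark}

\end{document}
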